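\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dif}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Permanent diamagnetism in classical billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classical electrons in a plane billiard, initially at equilibrium, while a magnetic field is slowly switched on. For a disc with obstacles, Carati, Benfenati and Galgani observed numerically either a relaxation of the magnetization to zero or a diamagnetic state, which they presumed to be metastable. We prove that, for small obstacles and strong fields, there is a diamagnetic state of infinite lifetime, however slow the switching is. For separated convex obstacles of finite size, we bound the permanent moment per electron, averaged over the final field, by an explicit quantity which is negative for strong fields and independent of the size of the sample. One circular obstacle makes this average grow linearly with the field, whereas in the empty disc the moment saturates at a value which we compute. Finally, in every billiard and at every temperature, slow switching leaves a permanent diamagnetic moment for a set of final fields of positive measure. No hypothesis of ergodicity or integrability is used.
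\end{abstract}

\section{Introduction}

The Bohr--van Leeuwen theorem excludes any magnetization for classical charges in a Gibbs state. It says nothing about the state which the charges actually reach when a magnetic field is applied. A growing field induces currents, and Bohr \cite{bohr} expected them to die out quickly once the field stops growing.

Carati, Benfenati and Galgani \cite{cbg} tested this numerically, for independent electrons in a disc with a reflecting wall. In the empty disc the induced moment survives, because angular momentum is conserved. They then destroyed this conservation law with a lattice of small circular obstacles. For one lattice spacing the magnetization appeared to return to zero. For another it reached a diamagnetic plateau, which they regarded as presumably metastable, like the long--lived states of the FPU problem. A simulation cannot decide whether such a plateau eventually disappears, nor whether a slower switching would remove it.

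In the present paper these questions are treated analytically, for infinite times and arbitrarily slow switching. We show that in the model of Ref.~\cite{cbg}, with small obstacles and a strong field, the diamagnetic state never decays. We show next that obstacles can strengthen the effect, and finally that no plane billiard relaxes completely for all values of the field.

The closest analytical results known to us rely on rotational symmetry. They concern the diamagnetic moment of a ballistic quantum dot in a growing flux \cite{swahn}, hard discs with conserved angular momentum in a circular box \cite{cv}, and the adiabatic response of a circular orbit in a central potential to a field of any strength \cite{bk}. For scatterers in a \emph{constant} magnetic field, the role of the orbits which never collide is well understood at low density \cite{bmhh,nss}, and a hard disc is known to trap electrons even in a weak static electric field \cite{bhhp}.

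With obstacles and a varying field, the difficulty is that the system is in general neither integrable nor ergodic, and orbits pass between regular and chaotic regions as the field grows. Gelfreich, Rom--Kedar and Turaev \cite{grt} showed, for mushroom billiards with moving walls and under statistical assumptions, that such passages make slow processes irreversible. Here we avoid describing the chaotic region altogether. We use averaging in the manner of Anosov and Kasuga \cite{anosov,kasuga}, a truncated action which is preserved by every collision, and a nonlinear version of Mazur's argument \cite{mazur}.

Section~2 describes the model and the averaging lemma. The results are stated in Section~3 and their scope is discussed in Section~4. The proofs are in the Appendices.

\section{The model}

A \emph{table} is a connected open set $\Omega\subset\{x\in\mathbb R^2:|x|<R\}$ bounded by finitely many disjoint, piecewise $C^2$ Jordan curves. The outer curve is the wall and the others bound the obstacles. The electrons are independent, so the magnetization per electron of a large sample is a one--particle mean. We set the mass, the ratio $q/c$ and Boltzmann's constant equal to one; the sign of the charge is removed by a mirror reflection. Let $J$ be the rotation by $\pi/2$. The Hamiltonian $\frac12|p-\frac12B(t)Jx|^2$ of Ref.~\cite{cbg} gives
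\begin{equation}\label{eq:motion}
\dot x=v,\qquad \dot v=-BJv-\tfrac12\dot B\,Jx ,
\end{equation}
with elastic reflection at the boundary. The energy $E=|v|^2/2$ and the magnetic moment $M=\frac12Jx\cdot v$ satisfy $\dot E=-\dot BM$.

A \emph{switching} is a continuous, piecewise $C^2$, nondecreasing function $B(t)$ with $B(-\infty)=0$ and $B(+\infty)=B_0>0$. Its rate $\eps$ is the total variation of $\dot B$, so that $0\le\dot B\le\eps$. For the switching $\frac12B_0(1+\tanh(t/t_c))$ of Ref.~\cite{cbg} one has $\eps=B_0/t_c$. Limits $\eps\to0$ are taken at fixed $B_0$ and are uniform in the shape of the switching.

By (\ref{eq:motion}) the speed changes at a rate at most $\dot BR/2$. It therefore has a limit $v_-$ as $t\to-\infty$, and
\begin{equation}\label{eq:speed}
\big|\,|v(t)|-v_-\big|\le B(t)R/2 .
\end{equation}
The free motion preserves $\dif x\,\dif v$. Reflections preserve the flux of this measure through the boundary, and the flux is finite for bounded times and speeds. As for ordinary billiards, it follows that almost every motion has finitely many collisions in a bounded time, all transversal and away from corners, and that the evolution preserves volume.

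The initial state is the Gibbs density $g=Z^{-1}e^{-E/T}$, with $Z=2\pi T|\Omega|$. The solution of the Liouville equation which tends to $g$ as $t\to-\infty$ is
\begin{equation}\label{eq:rho}
\rho_t=Z^{-1}e^{-v_-^2/2T},
\end{equation}
where $v_-$ is regarded as a function of the state at time $t$. We write $\mathbb P$ and $\langle\cdot\rangle$ for the resulting probability and mean on motions. In particular $\mathbb P(v_->V)=e^{-V^2/2T}$.

The motion in a constant field will be called \emph{frozen}. For a function $G(x,v,B)$, we denote by $\overline G$ its infinite--time average along the frozen motion. For the functions used below it exists almost everywhere, by Birkhoff's theorem. We consider two observables:
\begin{equation}
\widehat M(t)=\frac{B(t)}{2\pi}\int_t^{t+2\pi/B(t)}\langle M(t')\rangle\,\dif t' ,
\qquad
M_\infty(B(t))=\int\rho_t\,\overline M\,\dif x\,\dif v .
\end{equation}
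The first is the moving average over one cyclotron period. The second is the \emph{permanent magnetization}: $M_\infty(B)$ is the infinite--time average of $\langle M\rangle$ when the switching is stopped at the value $B$. It vanishes whenever the magnetization relaxes to zero, however long this takes. By (\ref{eq:speed}),
\begin{equation}\label{eq:apriori}
|M_\infty(B)|\le\tfrac12R\sqrt{\pi T/2}+\tfrac14R^2B .
\end{equation}

For $B>0$ put $\xi=Jv/B$ and $X=x-\xi$. The Larmor circle of a state has centre $X$ and radius $r=|\xi|$. Let $\mu=E/B=Br^2/2$, and let $L=Jx\cdot v+B|x|^2/2$ be the canonical angular momentum. Direct computation gives
\begin{equation}\label{eq:ML}
M=-\mu-\tfrac12B\,X\cdot\xi,\qquad L=\tfrac12B(|X|^2-r^2),
\end{equation}
so that the mean of $M$ over a complete Larmor circle is $-\mu$. Between collisions one has $\dot L=0$ and
\begin{equation}\label{eq:gc}
\dot X=\frac{\dot B}{2B}(\xi-X),\qquad
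\dot\xi=v+\frac{\dot B}{2B}(X-\xi),\qquad
\dot\mu=-\frac{\dot B}{B}(M+\mu).
\end{equation}

The following lemma, proved in Appendix~A, relates the slow motion to the frozen one.

\begin{lemma}\label{lem:av}
Fix $T$, $B_0$ and a table $\Omega_0$. Let $G(x,v,B)$ be a Borel function such that $|G|\le C(1+|v|)$ and $\overline G=0$ almost everywhere, the average being taken in $\Omega_0$. Let the electron move in a table obtained from $\Omega_0$ by adding obstacles of total perimeter $\Lambda\ge0$. Then
\[
N(G):=\Big\langle\,\sup_{t_1<t_2}\Big|\int_{t_1}^{t_2}G(x(t),v(t),B(t))\,\dot B(t)\,\dif t\Big|\,\Big\rangle\to0
\quad\mbox{as }\eps+\Lambda\to0 .
\]
\end{lemma}

For a fixed table, the choice $G=M-\overline M$ gives, uniformly in $t$,
\begin{equation}\label{eq:work}
\int_0^{B(t)}M_\infty(B)\,\dif B=T-\langle E(t)\rangle+o(1).
\end{equation}
Moreover, by (\ref{eq:rho}) and Pinsker's inequality,
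\begin{equation}\label{eq:pinsker}
\langle E(t)\rangle-T=T\int\rho_t\log\frac{\rho_t}{g}\ \ge\ \frac T2\,\|\rho_t-g\|_{L^1}^2 .
\end{equation}
The equality here is the familiar expression of dissipated work as a relative entropy (see for example Ref.~\cite{vj}). Thus the left side of (\ref{eq:work}) is at most $o(1)$. Complete relaxation would require it to vanish.

\section{The case of a slowly increasing field}

We begin with the empty disc. Here conservation of $L$ gives $\langle M\rangle=-B\langle|x|^2\rangle/4$, which is the mechanism pointed out in Ref.~\cite{cbg}. The first theorem determines the size of this moment in strong fields, and shows that a moment persists when obstacles destroy the conservation law.

\begin{theorem}\label{th:1}
Let the wall be the circle $|x|=R$, and fix $T>0$.

{\rm(a)} If there are no obstacles then, with any $B_0>B$ in the inner limit,
\[
\lim_{B\to\infty}\ \limsup_{\eps\to0}\ \Big|M_\infty(B)+\frac{32}{9\pi^2}\,R\,\sqrt{\frac{\pi T}{2}}\,\Big|=0 .
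\]

{\rm(b)} For every $d\in(0,R/2]$ there is $B_*$ such that each $B_0>B_*$ admits an $\eta>0$ with the following property. If the obstacles lie in $|x|\le R-d$, their total perimeter is less than $\eta$, and $\eps<\eta$, then
\[
\widehat M(t)\le-\frac{d\sqrt T}{100}\qquad\mbox{for all $t$ such that }B(t)\ge B_* .
\]
In particular, $\limsup_{t\to\infty}t^{-1}\int_0^t\langle M(t')\rangle\,\dif t'\le-d\sqrt T/100$.
\end{theorem}

Part (b) applies to the lattice and to the switching of Ref.~\cite{cbg}, and in this regime it replaces metastability by an infinite lifetime. The two smallness conditions are independent. One may fix the obstacles and let $t_c\to\infty$, so there is no restriction on the number of collisions with them, either during the switching or afterwards.

We now drop the assumption that the obstacles are small, and average over the field at which the switching stops.

\begin{theorem}\label{th:2}
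{\rm(a)} Let the wall be the circle $|x|=R$, and let $0<d\le R/2$. Suppose that the obstacles are convex, cover at most half of the disc, and are at distance at least $d$ from each other and from the wall. Then for all $T,B_0>0$
\[
\limsup_{\eps\to0}\ \frac1{B_0}\int_0^{B_0}M_\infty(B)\,\dif B\ \le\ -\frac{d\sqrt T}{72}+\frac T{B_0}.
\]

{\rm(b)} Let $\Omega$ be any table with at least one circular obstacle, and let $T>0$. There is $\gamma>0$ such that, for all large $B_0$,
\[
\limsup_{\eps\to0}\ \frac1{B_0}\int_0^{B_0}M_\infty(B)\,\dif B\ \le\ -\gamma B_0 .
\]
\end{theorem}

The bound in (a) depends neither on $R$ nor on the number and size of the obstacles. The moment per electron therefore does not disappear in large samples.

The linear order in (b) is optimal, by (\ref{eq:apriori}), and contrasts with the saturation in Theorem~\ref{th:1}(a). The proof shows that a positive fraction of the electrons skip around the circular obstacle for ever, and are accelerated by the induced electric field. Together with the obstacle they respond like a Langevin atom which cannot contract.

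Finally, no choice of the table restores complete relaxation, even for weak fields.

\begin{theorem}\label{th:3}
Let $\Omega$ be any table.

{\rm(a)} For all $T,B_0>0$ there is $\gamma>0$ such that, for every switching with $\eps$ small enough, the set $\{B\in(0,B_0):M_\infty(B)\le-\gamma\}$ has measure at least $\gamma$.

{\rm(b)} Let the field grow linearly from $0$ to $B$ in a time $t_c$. There is a set $S$, depending only on $\Omega$ and without accumulation points in $(0,\infty)$, such that
\[
\limsup_{t_c\to\infty}|M_\infty(B)|>0\qquad\mbox{whenever }B^2/T\notin S .
\]
\end{theorem}

\section{Conclusions}

For independent electrons with elastic reflections, classical diamagnetism needs neither rotational symmetry nor a finite observation time. The table in Theorem~\ref{th:3} may be as chaotic as one likes at zero field. The field itself creates orbits which never collide, and the electrons on them cannot stay in equilibrium with the others.

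The results have the following limits. The threshold $\eta$ in Theorem~\ref{th:1}(b) is not computed, and our $B_*$ is larger than the fields simulated in Ref.~\cite{cbg}. We therefore make no claim on the height of the plateau in those particular runs. In particular, a run which appears to relax is compatible with Theorem~\ref{th:3}, whose constant may be small. For obstacles of finite size, the sign of $M_\infty$ is established on average and on a set of fields of positive measure. We do not know whether it is negative for every field.

\appendix

\section*{Appendix A: averaging without ergodicity}

We prove Lemma~\ref{lem:av}. The combination of the ergodic theorem with Liouville's theorem goes back to Refs.~\cite{anosov,kasuga}; for ergodic billiards see Ref.~\cite{wright}.

The added obstacles have area at most $\Lambda^2/4\pi$. For small $\Lambda$, (\ref{eq:speed}) and (\ref{eq:rho}) therefore give
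\[
\rho_t\le\rho^*(v):=\frac1{\pi T|\Omega_0|}\exp\Big(-\frac{(|v|-B_0R/2)_+^2}{2T}\Big).
\]
Bounding the flux through the added obstacles, we obtain
\begin{equation}\label{eq:flux}
\mathbb P\big(\mbox{an added obstacle is hit during }[t,t+\sigma]\big)\le\sigma\Lambda\int\rho^*|v|\,\dif v .
\end{equation}

Write $\zeta=(x,v,B)$ and let $S^\sigma$ be the frozen flow in $\Omega_0$, acting on $\zeta$. It preserves the finite measure $\rho^*\dif x\,\dif v\,\dif B$ on $\Omega_0\times\mathbb R^2\times(0,B_0)$, whose $L^1$ norm we denote by $\|\cdot\|$. Since $\rho_t\le\rho^*$ and $\dot B\,\dif t=\dif B$, one has $N(F)\le\|F\|$ for every $F$.

Let $P_\Theta F=\Theta^{-1}\int_0^\Theta F\circ S^\sigma\dif\sigma$, and let $\phi$ be continuous with compact support. The decomposition $G=P_\Theta G+(1-P_\Theta)(G-\phi)+(1-P_\Theta)\phi$ gives
\[
N(G)\le\|P_\Theta G\|+2\|G-\phi\|+\frac1\Theta\int_0^\Theta N(\phi-\phi\circ S^\sigma)\,\dif\sigma .
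\]
The first term is small for large $\Theta$, by the $L^1$ ergodic theorem. The second is small for a suitable $\phi$. By dominated convergence, it remains to prove that $N(\phi-\phi\circ S^\sigma)\to0$ for fixed $\sigma$, along any sequence with $\eps+\Lambda\to0$. We split the integrand as
\[
\big[\phi(\zeta(t))-\phi(\zeta(t+\sigma))\big]+\big[\phi(\zeta(t+\sigma))-\phi(S^\sigma\zeta(t))\big].
\]
The function $h=\one_{[t_1,t_2]}\dot B$ has variation at most $3\eps$. After a shift of the time variable, the first bracket thus contributes at most
\[
\sup|\phi|\int|h(t)-h(t-\sigma)|\,\dif t\le3\eps\sigma\sup|\phi| .
\]

For the second bracket, let $\widetilde S^\sigma\zeta$ be the evolution of $\zeta$ in $\Omega_0$ under the actual switching, started at the first time at which the field equals $B$. By (\ref{eq:flux}), replacing $\zeta(t+\sigma)$ by $\widetilde S^\sigma\zeta(t)$ costs $O(\Lambda)$. What remains is at most $\|\phi\circ\widetilde S^\sigma-\phi\circ S^\sigma\|$. For almost every $\zeta$, the frozen motion has finitely many collisions in $[0,\sigma]$, all transversal and away from corners, and ends at an interior point. The two forces differ by $O(\eps)$ on this interval, so $\widetilde S^\sigma\zeta\to S^\sigma\zeta$. Dominated convergence completes the proof. \qed

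\section*{Appendix B: the case of a circular wall}

Here the wall is $|x|=R$, and the obstacles lie in $|x|\le R-d$ and cover at most half of the disc.

Given a state, consider the arc of its Larmor circle which lies in the disc, ignoring the obstacles. Let $\tau\le2\pi/B$ be the time needed to traverse this arc, and $M^0$ the mean of $M$ over it. In the empty disc a frozen orbit consists of rotated copies of the arc, so that $\overline M=M^0$ there. Since $|x|^2=|X|^2+r^2+2X\cdot\xi$, the wall cuts off the part of the circle on which $X\cdot\xi$ is largest. By (\ref{eq:ML}),
\begin{equation}\label{eq:M0}
M^0\ge-\mu .
\end{equation}

Put $u=|X|+r$ and $w=|X|-r$. At distance $s$ from the origin, the square of the radial velocity is
\[
Q(s)=2E-\Big(\frac Ls-\frac{Bs}2\Big)^2=\frac{B^2}{4s^2}(u^2-s^2)(s^2-w^2).
\]
We define a shifted radial action $I$ and its truncation $K$ by
\[
I=\frac1\pi\int_0^R\sqrt{Q(s)_+}\,\dif s+\max(-L,0),\qquad K=\min(I,I_1),
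\]
where
\[
b_1=\frac{\sqrt T}{2d},\qquad I_1=\frac{b_1d^2}{12}=\frac{d\sqrt T}{24}.
\]
Note that $0\le I\le2R|v|$.

\begin{lemma}\label{lem:I}
{\rm(i)} One has $I\le\mu$, with equality if the Larmor circle lies in the disc.

{\rm(ii)} Between collisions with obstacles, $\dot I=\dot B\,\tau(M^0-M)/2\pi$.

{\rm(iii)} Let $B\ge b_1$. If $I<I_1$ just before or just after a collision with an obstacle, then $2r<d$. No collision changes $K$.

{\rm(iv)} When $B(t)=b_1$, one has $\langle K\rangle\ge I_1/3=d\sqrt T/72$.
\end{lemma}

\begin{proof}
(i) The complete integral is
\[
\frac1\pi\int_{|w|}^u\sqrt Q\,\dif s=\frac B8(u-|w|)^2=\frac B2\min(|X|,r)^2 .
\]
Adding $\max(-L,0)$ gives $Br^2/2$, by (\ref{eq:ML}).

(ii) The quantity $L$ is constant, and the wall preserves $E$ and $L$. At fixed $L$, using $M=L/2-Bs^2/4$, one finds
\[
\partial_EI=\frac1\pi\int\frac{\dif s}{\sqrt Q}=\frac\tau{2\pi},\qquad
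\partial_BI=\frac1\pi\int\frac{M\,\dif s}{\sqrt Q}=\frac{\tau M^0}{2\pi}.
\]
The right sides are continuous at all states with $|x|<R$, including those whose circle is tangent to the wall. Now use $\dot E=-\dot BM$.

(iii) At an obstacle one has $|w|\le|x|\le R-d$. If also $u\ge R$, then $Q(s)\ge\frac12B^2(R-s)(s-R+d)$ on $[R-d,R]$, whence $I\ge Bd^2/(8\sqrt2)>I_1$. So $I<I_1$ forces $u<R$ and $Br^2/2=I<Bd^2/12$, which gives $2r<d$. Both the incoming and the outgoing circle then lie in the disc, and $I=\mu$ for both. In the remaining case $K=I_1$ before and after the collision.

(iv) In polar coordinates $(s,\theta)$ one has $\dif x\,\dif v=\dif s\,\dif\dot s\,\dif\theta\,\dif L$. For fixed $L$, the first term of $I$ is $1/2\pi$ times the area of the region of the $(s,\dot s)$ plane with energy below $E$. Hence $\{I<I_1,\ |L|\le L_1\}$ has volume at most $8\pi^2I_1L_1$. If $v_-\le2\sqrt T$, then (\ref{eq:speed}) and $d\le R/2$ give
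\[
|L|\le Rv_-+b_1R^2\le L_1:=\frac{3R^2\sqrt T}{2d}.
\]
Since $\rho_t\le1/(\pi^2R^2T)$, it follows that
\[
\mathbb P(I<I_1)\le e^{-2}+\frac{8I_1L_1}{R^2T}=e^{-2}+\frac12<\frac23 .\qedhere
\]
\end{proof}

By (ii) and (iii), once $B\ge b_1$ the function $K$ is absolutely continuous along the motion, and for almost all times
\begin{equation}\label{eq:K}
\dot K=\dot B\,G_K,\qquad G_K=\one_{\{B\ge b_1,\ I<I_1\}}\,\frac{\tau}{2\pi}\,(M^0-M).
\end{equation}
Here $|G_K|\le R|v|/b_1$.

\begin{proof}[Proof of Theorem \ref{th:2}(a)]
For $B_0\le b_1$ the right side is positive, and (\ref{eq:work}) and (\ref{eq:pinsker}) suffice. Let $B_0>b_1$. We claim that $\overline{G_K}\ge0$, the average being taken in the table with obstacles.

For $B\ge b_1$ the set $\{I<I_1\}$ is invariant under the frozen flow. An orbit in it which never meets an obstacle is an orbit of the empty disc, and has $\overline{G_K}=0$. An orbit in it which meets an obstacle has $2r<d$. It therefore meets no other part of the boundary, and $G_K=-(M+\mu)/B$ along it. Let $x_0$ be a point of that obstacle and $y=x-x_0$. Between collisions,
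\[
\frac{\dif}{\dif t}(y\cdot v)=2B(M+\mu)-B\,Jx_0\cdot v .
\]
At collisions the jump of $y\cdot v$ is nonnegative, by convexity. Since $y\cdot v$ is bounded and $\overline v=0$, we get $\overline M+\mu\le0$. This proves the claim.

Apply Lemma~\ref{lem:av} to $G_K-\overline{G_K}$, with $\Omega_0=\Omega$. By (\ref{eq:K}) and Lemma~\ref{lem:I}(iv), $\langle K(t)\rangle\ge d\sqrt T/72-o(1)$, uniformly for $B(t)\ge b_1$. Also $E\ge BK$, by Lemma~\ref{lem:I}(i). Insert this in (\ref{eq:work}) and let $t\to\infty$.
\end{proof}

In the rest of this Appendix $\Omega_0$ is the empty disc, $\Lambda$ is the total perimeter of the obstacles, and $o(1)$ refers to $\eps+\Lambda\to0$. The next lemma describes the withdrawal of the electrons from the wall, which was observed for the empty disc in Ref.~\cite{cbg}.

\begin{lemma}\label{lem:wall}
Let $V=\max(v_-,\sqrt T)$. There is an event $A$ of probability $1-o(1)$ on which the Larmor circle lies in the open disc at all times with $B(t)\ge1024\,VR/d^2$.
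\end{lemma}

\begin{proof}
All collisions preserve $\mu$, and $\dot\mu\le\dot B(M^0-M)/B$ by (\ref{eq:gc}) and (\ref{eq:M0}). Apply Lemma~\ref{lem:av} to $\one_{\{B\ge2\sqrt T/R\}}(M^0-M)/B$. Let $A$ be the event that the supremum in that lemma is at most $R\sqrt T$.

When $B=2V/R$ one has $|v|\le2V$ by (\ref{eq:speed}), and so $\mu\le VR$. On $A$ we therefore have $\mu\le2VR$ at all later times. Consequently $r\le d/8$ whenever $B\ge b_2:=256\,VR/d^2$.

Let $B(t)\ge4b_2$. Let $t'$ be the time just after the last collision with an obstacle before $t$, provided it occurred with $B\ge b_2$. Otherwise let $t'$ be a time at which $B=b_2$. Since $L$ is constant from $t'$ to $t$,
\[
|X(t)|^2-r(t)^2\le\frac{B(t')}{B(t)}\,|X(t')|^2 .
\]
In the first case the right side is at most $(R-7d/8)^2$. In the second it is at most $(R+d/8)^2/4$, which is smaller because $d\le R/2$. Thus $|X(t)|+r(t)\le R-7d/8+2r(t)<R$.
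\end{proof}

Put $V_B=Bd^2/(1024R)$.

\begin{proof}[Proof of Theorem \ref{th:1}(b)]
The variable $v_-$ has a Gaussian tail. We can therefore choose $B_*\ge b_1$ such that, for all $B\ge B_*$, one has $V_B\ge\sqrt T$ and
\[
\Big\langle\one_{\{v_->V_B\}}\Big(\frac{Rv_-}2+\frac{R^2B}4+I_1\Big)\Big\rangle\le\frac{d\sqrt T}{400}.
\]
In the empty disc $\overline{G_K}=0$. Lemma~\ref{lem:av}, (\ref{eq:K}) and Lemma~\ref{lem:I}(iv) give $\langle K(t)\rangle\ge d\sqrt T/72-o(1)$, uniformly for $B(t)\ge b_1$.

Fix $t$ with $B=B(t)\ge B_*$, and let $m$ be the mean of $M$ along a motion over $[t,t+2\pi/B]$. We bound $m+K(t)$ in three cases.
\begin{itemize}
\item Suppose that $v_-\le V_B$, that $A$ occurs, and that no obstacle is hit in this interval. By Lemma~\ref{lem:wall} there is no collision at all in the interval, so the motion is $O(\eps)$--close to a complete Larmor revolution. Hence $m=-\mu(t)+O(\eps)$ and $m+K(t)\le O(\eps)$.
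\item The other motions with $v_-\le V_B$ have probability $o(1)$, by (\ref{eq:flux}), and $m+K(t)$ is bounded on them.
\item The motions with $v_->V_B$ contribute at most $d\sqrt T/400+O(\eps)$ to the mean, by (\ref{eq:speed}) and the choice of $B_*$.
\end{itemize}
All errors are uniform in $t$, so that
\[
\widehat M(t)\le-d\sqrt T\Big(\frac1{72}-\frac1{400}\Big)+o(1).
\]
The bracket exceeds $1/100$. The last assertion of the theorem follows by dividing a half--line into consecutive intervals $[t,t+2\pi/B(t)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}(a)]
Take $d=R/2$ and $B=B(t)$ so large that $V_B\ge\sqrt T$. On $A\cap\{v_-\le V_B\}$ one has $\overline M=-\mu=-I$. Hence
\[
|M_\infty(B)+\langle I(t)\rangle|\le3R\,\big\langle\one_{\{v_->V_B\}}(v_-+BR/2)\big\rangle+o(1),
\]
and the first term on the right tends to zero as $B\to\infty$.

Fix $0<b<B$. By Lemma~\ref{lem:I}(ii) and Lemma~\ref{lem:av}, the mean $\langle I\rangle$ changes by $o(1)$ while the field grows from $b$ to $B$. As $b\to0$, its value at the field $b$ tends to the Gibbs mean of $I$ at zero field. This convergence is uniform in the switching, by (\ref{eq:speed}), (\ref{eq:rho}) and dominated convergence.

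At zero field write $L=R|v|\cos\vartheta$, with $0<\vartheta<\pi$. In the Gibbs state $\vartheta$ is independent of $|v|$ and has density $(2/\pi)\sin^2\vartheta$. The definition of $I$ gives $I=R|v|(\sin\vartheta-\vartheta\cos\vartheta)/\pi$. Its mean is
\[
\frac{2R}{\pi^2}\sqrt{\frac{\pi T}2}\int_0^\pi(\sin\vartheta-\vartheta\cos\vartheta)\sin^2\vartheta\,\dif\vartheta
=\frac{32R}{9\pi^2}\sqrt{\frac{\pi T}2}.\qedhere
\]
\end{proof}

\section*{Appendix C: the case of an arbitrary wall}

Here the table is fixed, and Lemma~\ref{lem:av} is used with $\Omega_0=\Omega$.

\begin{proof}[Proof of Theorem \ref{th:2}(b)]
Let the obstacle be $|x-x_0|\le\delta$, and choose $\delta'>\delta$ such that the annulus $\delta<|x-x_0|<\delta'$ lies in $\Omega$. We now measure from $x_0$: put $y=x-x_0$, $Y=X-x_0$, $u=|Y|+r$, $w=|Y|-r$, and
\[
L_0=Jy\cdot v+\tfrac12B|y|^2=\tfrac12Buw .
\]
Always $u\ge|y|\ge\delta$. In the region $\mathcal U=\{|w|<\delta,\ u<\delta'\}$ the electron can hit only this obstacle, and such collisions preserve $L_0$, $u$ and $w$. Also $Y,\xi\ne0$ in $\mathcal U$. Denoting unit vectors by hats, we get from (\ref{eq:motion}) and (\ref{eq:gc})
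\begin{equation}\label{eq:trap}
\dot L_0=-\frac{\dot B}2\,x_0\cdot y,\qquad
\dot u=\frac{\dot B}{2B}\Big[-u(1-\hat Y\cdot\hat\xi)+x_0\cdot(\hat\xi-\hat Y)\Big].
\end{equation}

The terms containing $x_0$ average to zero (compare the remark on atoms away from the axis in Ref.~\cite{bk}). Indeed, $\mathcal U$ is invariant under the frozen flow, and its Larmor circles cross the boundary of the obstacle at two distinct points. Successive arcs of a frozen orbit thus differ by one fixed rotation about $x_0$, which is not the identity. So the time averages of $y$, $\hat Y$ and $\hat\xi$ vanish.

Fix $b>0$. At the field $b$, consider the open set
\[
\mathcal U_0=\{|L_0|<b\delta^2/8,\ u<(\delta+\delta')/2\}\subset\mathcal U .
\]
It is nonempty, because it contains the states on circles through $x_0$ of diameter slightly larger than $\delta$. By (\ref{eq:speed}) and (\ref{eq:rho}), the density at this field is at least $Z^{-1}e^{-(|v|+bR/2)^2/2T}$. Hence $\mathcal U_0$ has probability at least some $p>0$, independent of the switching and of $B_0>b$.

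Apply Lemma~\ref{lem:av} to $x_0\cdot y$ and to $x_0\cdot(\hat\xi-\hat Y)/B$, each multiplied by the indicator of $\mathcal U\cap\{B\ge b\}$. The remaining term of (\ref{eq:trap}) is nonpositive. Outside an event of probability $o(1)$, a motion starting in $\mathcal U_0$ therefore satisfies, as long as it stays in $\mathcal U$,
\[
u\le\frac{\delta+3\delta'}4,\qquad |L_0|\le\frac{b\delta^2}4,\qquad |w|=\frac{2|L_0|}{Bu}\le\frac\delta2 .
\]
By continuity of $u$ and $w$ it never leaves $\mathcal U$. Moreover $r=(u-w)/2\ge\delta/4$, so $E\ge B^2\delta^2/32$. Now (\ref{eq:work}) gives
\[
\limsup_{\eps\to0}\int_0^{B_0}M_\infty\,\dif B\le T-\frac{p\,\delta^2B_0^2}{32},
\]
and one can take $\gamma=p\,\delta^2/64$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}(a)]
As in Ref.~\cite{mazur}, we use an integral of the frozen motion which is correlated with $M$. Choose a closed disc of radius $2a$ in $\Omega$, and put $b=B_0/3$. Let $F=\chi(X)f(E)$, where $\chi$ and $f$ are smooth, nonnegative and not identically zero. We take $\chi$ supported in the concentric disc of radius $a$, and $f$ supported in $(0,a^2b^2/2)$.

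For $b\le B\le2b$, the function $F$ is supported on Larmor circles which miss the boundary, and is constant along the frozen motion. Therefore $\int gMF=-\int g\mu F$, and along the actual motion
\[
\dot F=\dot B\,F',\qquad F':=\partial_BF-\tfrac12Jx\cdot\nabla_vF .
\]
An integration by parts in $v$ gives $\int g\,\partial_BF=\int gF'+T^{-1}\int gMF$. Hence
\[
\frac{\dif}{\dif t}\int(\rho_t-g)F=\dot B\int(\rho_t-g)F'+\frac{\dot B}T\int g\mu F .
\]
Integrating while the field grows from $b$ to $2b$, we find
\[
\frac1T\int_b^{2b}\dif B\int g\mu F\ \le\ \big(2\sup|F|+b\sup|F'|\big)\,\sup_t\|\rho_t-g\|_{L^1},
\]
all suprema being taken over this range of fields. The left side is positive. Thus $\sup_t\|\rho_t-g\|_{L^1}\ge\Delta$, with $\Delta>0$ independent of the switching.

By (\ref{eq:work}) and (\ref{eq:pinsker}), for small $\eps$ there is $B'<B_0$ such that $\int_0^{B'}M_\infty\,\dif B\le-T\Delta^2/4$. By (\ref{eq:apriori}), $|M_\infty|\le C$ on $(0,B_0)$, with $C$ independent of the switching. So $M_\infty\le-T\Delta^2/(8B_0)$ on a set of measure at least $T\Delta^2/(8C)$.
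\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}(b)]
If $x(t)$ is a motion in the field $B(t)$, then $x(\lambda t)$ is a motion in the field $\lambda B(\lambda t)$. For a linear switching this gives $M_\infty(B)=B\,m(B^2/T,Bt_c)$, where
\[
m(\beta,n)=\frac\beta{2\pi|\Omega|}\int e^{-\beta|v|^2/2}\;\overline M(\Phi_n(x,v),1)\,\dif x\,\dif v
\]
and $\Phi_n$ is the evolution under a field growing linearly from $0$ to $1$ in time $n$. Since $|\overline M(\Phi_n(x,v),1)|\le R|v|/2+R^2/4$, the functions $m(\cdot,n)$ are holomorphic for ${\rm Re}\,\beta>0$, and locally bounded uniformly in $n$.

Let $S$ be the set of $\beta>0$ for which $m(\beta,n)\to0$ as $n\to\infty$. If $S$ had an accumulation point in $(0,\infty)$, Vitali's theorem would give $S=(0,\infty)$. Along a linear switching of slope $\kappa$ up to $B_0$, for which $\eps=2\kappa$, we would then have $M_\infty(B)=B\,m(B^2/T,B^2/\kappa)\to0$ for every $B$ as $\kappa\to0$. The convergence would also hold in measure, contradicting part (a).
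\end{proof}

\begin{thebibliography}{99}

\bibitem{bohr} N.~Bohr, \emph{Studier over Metallernes Elektrontheori} (Copenhagen, 1911); English translation in \emph{Collected Works}, Vol.~1 (North--Holland, 1972).

\bibitem{cbg} A.~Carati, F.~Benfenati, L.~Galgani, \emph{Relaxation properties in classical diamagnetism}, arXiv:1009.4861.

\bibitem{swahn} T.~Swahn, E.~N.~Bogachek, Yu.~M.~Galperin, M.~Jonson, R.~I.~Shekhter, \emph{Non--equilibrium magnetization in a ballistic quantum dot}, arXiv:cond-mat/9404088.

\bibitem{cv} F.~Caravelli, M.~D.~Vuffray, \emph{Boundary--induced classical generalized Gibbs ensemble with angular momentum}, arXiv:2407.08833.

\bibitem{bk} Ya.~B.~Bazaliy, A.~Kasem, \emph{Classical diamagnetism: how adiabatic change of field makes it work}, arXiv:2606.20986.

\bibitem{bmhh} A.~V.~Bobylev, F.~A.~Maa\o, A.~Hansen, E.~H.~Hauge, \emph{Two--dimensional magnetotransport according to the classical Lorentz model}, Phys. Rev. Lett. \textbf{75}, 197 (1995).

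\bibitem{nss} A.~Nota, C.~Saffirio, S.~Simonella, \emph{Two--dimensional Lorentz process for magnetotransport: Boltzmann--Grad limit}, arXiv:1910.12983.

\bibitem{bhhp} N.~Berglund, A.~Hansen, E.~H.~Hauge, J.~Piasecki, \emph{Can a local repulsive potential trap an electron?}, Phys. Rev. Lett. \textbf{77}, 2149 (1996).

\bibitem{grt} V.~Gelfreich, V.~Rom--Kedar, D.~Turaev, \emph{Oscillating mushrooms: adiabatic theory for a non--ergodic system}, arXiv:1305.2624.

\bibitem{anosov} D.~V.~Anosov, \emph{Averaging in systems of ordinary differential equations with rapidly oscillating solutions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24}, 721 (1960).

\bibitem{kasuga} T.~Kasuga, \emph{On the adiabatic theorem for the Hamiltonian system of differential equations in the classical mechanics}, Proc. Japan Acad. \textbf{37}, 366 (1961).

\bibitem{mazur} P.~Mazur, \emph{Non--ergodicity of phase functions in certain systems}, Physica \textbf{43}, 533 (1969).

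\bibitem{vj} S.~Vaikuntanathan, C.~Jarzynski, \emph{Dissipation and lag in irreversible processes}, EPL \textbf{87}, 60005 (2009).

\bibitem{wright} P.~Wright, \emph{The periodic oscillation of an adiabatic piston in two or three dimensions}, Commun. Math. Phys. \textbf{275}, 553 (2007).

\end{thebibliography}

\end{document}
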